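\documentclass[12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Vol}{Vol}

\title{Local Weak Limits of Toral Eigenfunctions\\ without Derandomization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ingremeau's theorem that flat eigenfunctions on $\T^2$,
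whose frequencies are equidistributed and satisfy few additive relations, have
Berry's random wave as their local weak limit on every Borel set of positive
measure. An identity between symmetric polynomials gives a central limit theorem
for one real trigonometric sum. Applying this result to the increments of the sum
then gives the same limit on every Borel set. We also prove, by an elementary
count, that the assumption on additive relations holds for almost all energies.
\end{abstract}

\section{Introduction}

Berry proposed in \cite{Berry} that, in a chaotic geometry, a Laplace eigenfunction
of high frequency has the statistics of a random superposition of plane waves. One
way of making this precise is due to Ingremeau \cite{Ing}, and a closely related one
to Abert, Bergeron and Le Masson \cite{ABL}. We pick a point at random, rescale the
eigenfunction around it so that the wavelength becomes of order one, and ask for the
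limiting law of the random function thus obtained. This law is called a \emph{local
weak limit}. The main theorem of \cite{Ing} confirms Berry's prediction, in this
sense, for some deterministic eigenfunctions on the torus $\T^2=\R^2/\Z^2$. The
purpose of this paper is to give a simpler proof of that theorem.

\subsubsection*{The limiting Gaussian field}
Let $\mathrm{d}\theta$ be the uniform probability measure on $\Sp^1$. Berry's random
wave $\Psi_{Berry}$ is the real centred Gaussian field on $\R^2$ with
$$\E\big[\Psi_{Berry}(y)\Psi_{Berry}(y')\big]=\int_{\Sp^1}e^{i(y-y')\cdot\theta}\dd\theta .$$
It is almost surely a smooth solution of $-\Delta f=f$, and we call its law
$\mu_{Berry}$. If $U\subset\T^2$ is a Borel set of positive measure, the notation
$\sigma_U((\varphi_n)_n)=\{\mu_{Berry}\}$ will mean that $\varphi_n$, rescaled around
a uniform point of $U$, converges in law to $\Psi_{Berry}$. The precise definition
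is in Section~\ref{sec:local}.

\subsubsection*{Deterministic eigenfunctions on the torus}
For an integer $E\geq1$, we write
$$\cE_E:=\{\xi\in\Z^2;\ |\xi|^2=E\},\qquad N_E:=|\cE_E|,$$
and we let $\cS$ be the set of $E\geq 1$ with $N_E\neq0$. Densities are always taken
relative to $\cS$. The simplest eigenfunction to which the result applies is
\begin{equation}\label{eq:flat}
f_E(x):=N_E^{-1/2}\sum_{\xi\in\cE_E}e^{2i\pi x\cdot\xi}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1]{Ing}}]\label{th:generic}
There is a set $\cS'\subset\cS$ of density one such that
$\sigma_{\T^2}((f_E)_{E\in\cS'})=\{\mu_{Berry}\}$.
\end{theorem}

This is a special case of \cite[Theorem 2]{Ing}, which allows general coefficients
and any Borel set $U$ of positive measure. We state that result as
Theorem~\ref{th:main} in Section~\ref{sec:torus}, and prove it in full.

\subsubsection*{Earlier proofs, and the present one}
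The proof in \cite{Ing} rests on the derandomization of Bourgain \cite{Bou} and of
Buckley and Wigman \cite{BW}. The circle is cut into arcs, and the eigenfunction is
approximated by a sum with one plane wave for each arc. The joint moments of the
amplitudes are computed, and the amplitudes are coupled with Gaussian variables.
The number of arcs is then sent to infinity, and the limit is identified through
its Fourier--Bessel coefficients, by the Lindeberg--Feller and Stone--Weierstrass
theorems. The coupling concerns the whole torus, and the tool for passing to a
subset in \cite[\S5.1]{Ing} is the ergodicity of $\mu_{Berry}$. Sartori
\cite{Sar1,Sar2} treats balls, even shrinking ones, for almost all energies, by
combining derandomization with lower bounds on non-zero sums of frequencies.

We use none of these steps. A linear combination $X$ of values of the rescaled
eigenfunction is a real trigonometric sum in the base point $x$. We show that $X$
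is asymptotically Gaussian on $U$, by means of two observations.
\begin{itemize}
\item Up to a small error, the Hermite polynomials of $X$ are the elementary
symmetric polynomials of its summands. The integrals of the latter involve only
distinct frequencies, no two of them opposite, and the arithmetic assumption says
directly that these integrals tend to zero. There is no main term to compute, and
no repeated frequency to count.
\item The increment $X(x+v)-X(x)$ is a sum of the same kind as $X$. The result on
the whole torus therefore gives the autocorrelation of $e^{iX}$, and shows that
$e^{iX}$ converges weakly to a constant. This deals with all sets $U$ at once.
\end{itemize}

To our knowledge this proof is new, but its ingredients are classical. That the
arcs could be avoided was suggested by Bourgain, who sketches an approach through
jets in \cite[\S5]{Bou}. Direct moment computations for toral eigenfunctions appear
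in \cite{WY} and \cite[\S1]{Sar1}, and the reduction to finite-dimensional marginals
is standard (see for instance \cite{IV}). Comparing an exponential with a product
goes back to the central limit theorem of Salem and Zygmund \cite{SZ} for lacunary
series, which also holds on every set of positive measure. The link between
symmetric polynomials and Hermite polynomials is known from the theory of symmetric
statistics \cite{RV,MS}, and Angst and Poly \cite{AP} use it for random
trigonometric polynomials. The second observation is a form of Weyl differencing,
and its conclusion is mixing in the sense of R\'enyi \cite{Ren}.

\subsubsection*{Organisation of the paper}
Section~\ref{sec:local} recalls the definition of local weak limits and gives a
criterion of convergence. Section~\ref{sec:torus} contains the statement and the
proof of Theorem~\ref{th:main}. These two sections use only textbook results. In
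Appendix~\ref{sec:app}, we check the assumptions of Theorem~\ref{th:main} for almost
all energies, which gives Theorem~\ref{th:generic}. As in \cite{Ing}, we quote there
the angular equidistribution of lattice points. The other arithmetic input of
\cite{Ing}, a theorem of Bombieri and Bourgain \cite{BB}, is replaced by a direct
argument.

\section{Local measures and a criterion of convergence}\label{sec:local}

Consider energies $E_n\in\cS$ tending to infinity, and eigenfunctions
\begin{equation}\label{eq:eigen}
\varphi_n(x)=\sum_{\xi\in\cE_{E_n}}a_\xi e^{2i\pi x\cdot\xi},\qquad
a_{-\xi}=\overline{a_\xi},\qquad \sum_{\xi\in\cE_{E_n}}|a_\xi|^2=1 .
\end{equation}
Coefficients always depend on $n$, although the notation does not show it. We put
$h_n:=(2\pi\sqrt{E_n})^{-1}$ and, for $x\in\T^2$ and $y\in\R^2$,
\begin{equation}\label{eq:rescaled}
\varphi_{x,n}(y):=\varphi_n(x+h_ny)
=\sum_{\xi\in\cE_{E_n}}a_\xi\, e^{iy\cdot\xi/\sqrt{E_n}}\,e^{2i\pi x\cdot\xi}.
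\end{equation}
Let $\cH^k$ be the Polish space $C^k(\R^2)$, with the topology of $C^k$ convergence
on compact sets.

\begin{definition}
Let $U\subset\T^2$ be a Borel set of positive measure. The \emph{local measure}
$LM_U(\varphi_n)$ is the law of $\varphi_{x,n}$ when $x$ is uniform in $U$. We write
$\sigma_U((\varphi_n)_n)=\{\mu_{Berry}\}$ if, for every $k\geq0$, the measures
$LM_U(\varphi_n)$ converge weakly to $\mu_{Berry}$ on $\cH^k$.
\end{definition}

In \cite{Ing}, the function $\varphi_{x,n}$ is also multiplied by a cut-off equal to
$1$ on a ball of radius $c/h_n$. For the metric on $\cH^k$ used there, this moves it
by $O(h_n)$, uniformly in $x$, so the weak limits are unchanged.

\begin{lemma}\label{lem:criterion}
Assume that, for all finite families $t_j\in\R$ and $y_j\in\R^2$,
$$\frac1{\Vol(U)}\int_U\exp\Big(i\sum_jt_j\varphi_{x,n}(y_j)\Big)\dd x
\longrightarrow\E\Big[\exp\Big(i\sum_jt_j\Psi_{Berry}(y_j)\Big)\Big].$$
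Then $\sigma_U((\varphi_n)_n)=\{\mu_{Berry}\}$.
\end{lemma}

\begin{proof}
Fix $k$. By (\ref{eq:rescaled}) and Parseval's identity,
$\int_{\T^2}|\partial_y^\alpha\varphi_{x,n}(y)|^2\dd x\leq1$ for all $\alpha$ and $y$.
We integrate in $y$ over $B(0,R)$ and use the Sobolev embedding
$H^{k+3}\subset C^{k+1}$ on this ball. The mean of
$\|\varphi_{x,n}\|^2_{C^{k+1}(B(0,R))}$ over $x\in U$ is thus at most a constant
$C_R$ independent of $n$. By Markov's inequality, $LM_U(\varphi_n)$ gives mass at
least $1-\varepsilon$ to
$$\big\{f;\ \|f\|^2_{C^{k+1}(B(0,R))}\leq 2^RC_R/\varepsilon\ \text{ for }R=1,2,\dots\big\},$$
a set which is relatively compact in $\cH^k$ by the Arzel\`a--Ascoli theorem. The
local measures are therefore tight. By assumption, each accumulation point has the
same finite-dimensional marginals as $\mu_{Berry}$. It equals $\mu_{Berry}$, since
point evaluations generate the Borel sets of $\cH^k$. We conclude by Prokhorov's
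theorem.
\end{proof}

\section{Local weak limits on the torus}\label{sec:torus}

\begin{definition}
A non-empty subset of $\cE_E$ is \emph{minimally vanishing} if its sum is zero and
none of its non-empty proper subsets has sum zero. We denote by $M_\ell(E)$ the
number of such sets with $\ell$ elements.
\end{definition}

\begin{hypothesis}\label{hyp}
The functions $\varphi_n$ are as in (\ref{eq:eigen}), and, with $N_n:=N_{E_n}$, the
following holds.
\begin{enumerate}
\item $N_n\to\infty$.
\item $\max_\xi|a_\xi|^2\leq g(N_n)/N_n$, for a function $g$ such that
$g(N)=o(N^\varepsilon)$ for every $\varepsilon>0$.
\item The measures $\mu_n:=\sum_\xi|a_\xi|^2\delta_{\xi/\sqrt{E_n}}$ converge weakly
to $\mathrm{d}\theta$.
\item There are $\gamma\in(0,\frac12)$ and $B_n\to\infty$ such that
$M_\ell(E_n)\leq N_n^{\gamma\ell}$ for $3\leq\ell\leq B_n$.
\end{enumerate}
\end{hypothesis}

\begin{theorem}[{\cite[Theorem 2]{Ing}}]\label{th:main}
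Under Hypothesis~\ref{hyp}, we have $\sigma_U((\varphi_n)_n)=\{\mu_{Berry}\}$ for
every Borel set $U\subset\T^2$ of positive measure.
\end{theorem}

\subsubsection*{Discussion of the assumptions}
These are the assumptions of \cite{Ing}, two of which are contained in
(\ref{eq:eigen}). Point~4 is the condition $I(\gamma,B_n)$ of \cite{BW}. Points 1, 2
and 4 will be used only through the following weaker property.

\begin{definition}
Let $X_n(x)=\sum_{\xi\in\cE_{E_n}}b_\xi e^{2i\pi x\cdot\xi}$ with
$b_{-\xi}=\overline{b_\xi}$, and put $V_n:=\sum_\xi|b_\xi|^2$ and
$\delta_n:=\max_\xi|b_\xi|$. The sequence $(X_n)$ is \emph{admissible} if
$$\sup_nV_n<\infty,\qquad\delta_n\longrightarrow0,\qquad
\delta_n^\ell M_\ell(E_n)\longrightarrow0\quad\text{for every }\ell\geq3 .$$
\end{definition}

Under Hypothesis~\ref{hyp}, the sequence $(\varphi_n)$ is admissible. Indeed,
$\delta_n^2\leq g(N_n)/N_n\to0$ and, as soon as $B_n\geq\ell$,%
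\footnote{In the arXiv version of \cite{Ing}, the bound in point 4 is printed as
$N_E\gamma\ell$, instead of the $N_E^{\gamma\ell}$ of \cite{BW}. The printed bound
also gives admissibility, since $\ell/2>1$.}
$$\delta_n^\ell M_\ell(E_n)\leq\big(g(N_n)N_n^{2\gamma-1}\big)^{\ell/2}\longrightarrow0 .$$
Moreover, an admissible sequence remains admissible when its coefficients are
multiplied by uniformly bounded factors $c_\xi$ with $c_{-\xi}=\overline{c_\xi}$.

\subsubsection*{A central limit theorem on the whole torus}

\begin{lemma}\label{lem:clt}
If $(X_n)$ is admissible, then
$\displaystyle\int_{\T^2}e^{iX_n(x)}\dd x-e^{-V_n/2}\longrightarrow0$.
\end{lemma}

\begin{proof}
Since $(V_n)$ is bounded, it suffices to treat subsequences along which it has a
limit $V\geq0$. Choose one point in each pair $\{\xi,-\xi\}\subset\cE_{E_n}$, and set
$Y_\xi(x):=2\,\mathrm{Re}\,(b_\xi e^{2i\pi x\cdot\xi})$ for the chosen points. Let
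$s_k$ be the $k$-th elementary symmetric polynomial of the $Y_\xi$, and let
$p_j:=\sum Y_\xi^j$. These functions of $x$ depend on $n$, and $p_1=X_n$.

We have $\int_{\T^2}s_k=\sum_A\prod_{\xi\in A}b_\xi$, where $A$ runs over the subsets
of $\cE_{E_n}$ with $k$ elements, sum zero, and no two opposite points. Such a set
is a disjoint union of minimally vanishing sets, each with at least three elements.
Hence, for every $k\geq1$,
\begin{equation}\label{eq:sk}
\Big|\int_{\T^2}s_k\Big|\leq
\sum_{\substack{\ell_1+\dots+\ell_q=k\\ q\geq1,\ \ell_i\geq3}}\
\prod_{i=1}^q\delta_n^{\ell_i}M_{\ell_i}(E_n)\longrightarrow0 .
\end{equation}

Define the Hermite polynomials $H_k(u)=u^k/k!+\cdots$ by
$\sum_kH_k(u)t^k=e^{tu-Vt^2/2}$. Expanding $\log(1+tY_\xi)$, we get the identity of
formal power series
$$\sum_{k\geq0}s_kt^k=\prod(1+tY_\xi)
=e^{tX_n-Vt^2/2}\,
\exp\Big((V-p_2)\frac{t^2}2+p_3\frac{t^3}3-p_4\frac{t^4}4+\cdots\Big).$$
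In other words,
\begin{equation}\label{eq:newton}
s_k=H_k(X_n)+\sum_{j=2}^kr_j\,H_{k-j}(X_n),
\end{equation}
where $r_j$ is a fixed polynomial in $V-p_2,p_3,\dots,p_j$ with no constant term. Now
$$p_2(x)=V_n+\sum_{\xi\in\cE_{E_n}}b_\xi^2e^{4i\pi x\cdot\xi},$$
so that $0\leq p_2\leq2V_n$ and $\|p_2-V_n\|_{L^2}^2\leq\delta_n^2V_n$. For $j\geq3$,
we have $|p_j|\leq(2\delta_n)^{j-2}p_2$. Each $r_j$ is therefore bounded uniformly
in $n$ and $x$, and tends to zero in $L^2(\T^2)$.

In particular, (\ref{eq:newton}) gives $|s_k-X_n^k/k!|\leq C_k(1+|X_n|^{k-1})$. For
even $k$, this implies $X_n^k\leq2\,k!\,s_k+C_k'$, so all the moments of $X_n$ are
bounded by (\ref{eq:sk}). By the Cauchy--Schwarz inequality, the integral of each
term $r_jH_{k-j}(X_n)$ then tends to zero. Thus (\ref{eq:sk}) and (\ref{eq:newton})
give
$$\int_{\T^2}H_k(X_n)\longrightarrow0\qquad\text{for every }k\geq1 .$$
If $Z$ is a centred Gaussian variable of variance $V$, then $\E[e^{tZ-Vt^2/2}]=1$,
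so $\E[H_k(Z)]=0$ for every $k\geq1$. Since $H_0=1,H_1,H_2,\dots$ span the
polynomials, the moments of $X_n$ converge to those of $Z$. By the method of moments
\cite[Theorem 30.2]{Bil}, $X_n$ converges in law to $Z$, and the lemma follows.
\end{proof}

\subsubsection*{From the torus to its Borel subsets}

\begin{lemma}\label{lem:weak}
If $(X_n)$ is admissible and $V_n\to V$, then $e^{iX_n}$ converges weakly in
$L^2(\T^2)$ to the constant $e^{-V/2}$.
\end{lemma}

\begin{proof}
Put $W_n:=e^{iX_n}$. We have $|W_n|=1$, and $\widehat{W_n}(0)\to e^{-V/2}$ by
Lemma~\ref{lem:clt}. It is thus enough to show that $\widehat{W_n}(m)\to0$ for every
non-zero $m\in\Z^2$. Note that $|\widehat{W_n}(m)|^2$ is the $m$-th Fourier
coefficient of
$$R_n(v):=\int_{\T^2}e^{i(X_n(x+v)-X_n(x))}\dd x .$$
For fixed $v$, the increment $X_n(\cdot+v)-X_n$ has coefficients
$b_\xi(e^{2i\pi v\cdot\xi}-1)$, so it is admissible. Its squared $L^2$ norm is
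$2V_n-2\rho_n(v)$, where $\rho_n(v):=\sum_\xi|b_\xi|^2e^{2i\pi v\cdot\xi}$ is real and
at most $V_n$. By Lemma~\ref{lem:clt},
$$R_n(v)-e^{-V_n+\rho_n(v)}\longrightarrow0\qquad\text{for every }v\in\T^2,$$
and this holds in $L^1(\T^2)$ by dominated convergence. Finally,
$|e^{-V_n+\rho_n}-e^{-V_n}|\leq|\rho_n|$ and
$\|\rho_n\|_{L^2}^2\leq\delta_n^2V_n\to0$. Hence $R_n$ tends to the constant $e^{-V}$
in $L^1(\T^2)$, and its Fourier coefficients of non-zero index tend to zero.
\end{proof}

\subsubsection*{Proof of Theorem \ref{th:main}}
\begin{proof}
Fix finitely many $t_j\in\R$ and $y_j\in\R^2$, and put
$P(\theta):=\sum_jt_je^{iy_j\cdot\theta}$. By (\ref{eq:rescaled}), the function
$X_n(x):=\sum_jt_j\varphi_{x,n}(y_j)$ has coefficients $a_\xi P(\xi/\sqrt{E_n})$.
Since $P$ is bounded and $P(-\theta)=\overline{P(\theta)}$, the sequence $(X_n)$ is
admissible. By point~3,
$$V_n=\int_{\Sp^1}|P|^2\dd\mu_n\longrightarrow V:=\int_{\Sp^1}|P|^2\dd\theta
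=\E\Big[\Big(\sum_jt_j\Psi_{Berry}(y_j)\Big)^2\Big].$$
Testing the weak convergence of Lemma~\ref{lem:weak} against $\mathbf 1_U$, we get
$$\frac1{\Vol(U)}\int_Ue^{iX_n(x)}\dd x\longrightarrow e^{-V/2}
=\E\Big[\exp\Big(i\sum_jt_j\Psi_{Berry}(y_j)\Big)\Big].$$
This is the assumption of Lemma~\ref{lem:criterion}.
\end{proof}

\appendix
\numberwithin{equation}{section}
\section{The assumptions hold for almost all energies}\label{sec:app}

Write $S(x):=|\cS\cap[1,x]|$, and let $\tau$ be the divisor function. Besides unique
factorization in $\Z[i]$, the bound $N_m\leq4\tau(m)$ and Mertens' estimate
$\sum_{q\leq x}1/q=\log\log x+O(1)$ for the sum over primes, we use two classical
theorems.
\begin{itemize}
\item[(L)] (Landau \cite{Lan}.) For $x\geq1$, $S(x)$ lies between two positive
constant multiples of $x/\sqrt{\log 2x}$.
\item[(D)] (K\'atai and K\"ornyei \cite{KK}, Erd\H{o}s and Hall \cite{EH}; see also
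\cite[Proposition 6]{FKW}.) There is a subset of $\cS$ of density one along which
$N_E^{-1}\sum_{\xi\in\cE_E}\delta_{\xi/\sqrt E}$ converges weakly to
$\mathrm{d}\theta$.
\end{itemize}

The next proposition takes the place of \cite[Theorem 17]{BB} and
\cite[Lemma 4]{Bou}. The idea of its proof, that a relation essentially determines
its largest prime factor, comes from Bombieri and Bourgain \cite{BB}. Below,
constants denoted by $C$ depend only on $\ell$.

\begin{proposition}\label{prop:mean}
For every $\ell\geq3$ and $x\geq1$, we have
$\displaystyle\sum_{E\in\cS,\ E\leq x}\frac{M_\ell(E)}{N_E}\leq C\,S(x)$.
\end{proposition}

\begin{proof}
We identify $\Z^2$ with $\Z[i]$. Let $w(d)$ be the number of minimally vanishing
sets $\{\xi_1,\dots,\xi_\ell\}\subset\cE_d$ which are \emph{primitive}, meaning that
no Gaussian prime divides all the $\xi_j$. Clearly $w(1)=0$.

Dividing a minimally vanishing set by its greatest common divisor, we see that
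$M_\ell(E)\leq\sum_{d|E}w(d)N_{E/d}$. If $w(d)\neq0$, then multiplication by a point
of $\cE_d$ shows that $N_{E/d}\leq N_E$. Moreover, $N_{E/d}=0$ unless $E/d\in\cS$.
Hence
$$\sum_{E\in\cS,\ E\leq x}\frac{M_\ell(E)}{N_E}
\leq\sum_{2\leq d\leq x}w(d)S(x/d)\leq C\,S(x)\sum_{d\geq2}\frac{w(d)\log d}{d},$$
where we used (L) and $\log2x\leq(1+\log_2d)\log(2x/d)$. It remains to show that the
last series converges.

If $w(d)\neq0$, every prime factor $p$ of $d$ is $1$ modulo $4$, for otherwise the
Gaussian prime above $p$ would divide every point of $\cE_d$. For each prime
$p\equiv1\pmod 4$, fix a factorization $p=\varpi\overline\varpi$. We claim that, for
all $m,\nu\geq1$,
\begin{equation}\label{eq:roots}
\sum_{p\nmid m}w(p^\nu m)\leq\nu\big((\nu+1)N_m\big)^\ell .
\end{equation}
Indeed, write the points of a set counted by $w(p^\nu m)$ as
$\xi_j=\varpi^{k_j}\overline\varpi^{\,\nu-k_j}\eta_j$, with $0\leq k_j\leq\nu$ and
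$\eta_j\in\cE_m$. Then $\varpi/\overline\varpi$ is a root of
$Q(z):=\sum_j\eta_jz^{k_j}$. By primitivity, the values $0$ and $\nu$ both occur
among the $k_j$. So $\overline\varpi^{\,\nu}Q(0)$ is the sum of a non-empty proper
subset of the $\xi_j$, and $Q(0)\neq0$. There are at most $((\nu+1)N_m)^\ell$ choices
for the family $(k_j,\eta_j)_j$, and then at most $\nu$ choices for the root. The
root determines $p$, and hence the set. This proves (\ref{eq:roots}).

Now write $d=p^\nu m$, where $p\geq5$ is the largest prime factor of $d$ and
$p\nmid m$. Let $J\geq2$ be the integer such that $2^J<p\leq2^{J+1}$. Then
$d\geq2^{J\nu}m$, and
$$\log d\leq\tau(d)\log p\leq(\nu+1)\tau(m)(J+1).$$
By (\ref{eq:roots}) and $N_m\leq4\tau(m)$, we obtain
$$\sum_{d\geq2}\frac{w(d)\log d}d\leq4^\ell\sum_{J\geq2}(J+1)
\Big(\sum_{\nu\geq1}\frac{(\nu+1)^{\ell+2}}{2^{J\nu}}\Big)
\Big(\sum_m\frac{\tau(m)^{\ell+1}}m\Big),$$
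where $m$ runs over the integers with no prime factor larger than $2^{J+1}$. The sum
over $\nu$ is at most $C2^{-J}$. The sum over $m$ is an Euler product, bounded by
$\prod_{q\leq2^{J+1}}(1+C/q)\leq CJ^C$ thanks to Mertens' estimate. The series
therefore converges.
\end{proof}

\subsubsection*{Proof of Theorem \ref{th:generic}}
\begin{proof}
Along the set given by (D), we have $N_E\to\infty$, because the limit measure has no
atoms. For $\ell\geq3$, let $\mathcal Z_\ell:=\{E\in\cS;\ M_\ell(E)>N_E^{6/5}\}$. For
any $T>0$, an element of $\mathcal Z_\ell$ satisfies $N_E\leq T$ or
$M_\ell(E)/N_E>T^{1/5}$. The first condition defines a set of density zero. The
second defines a set of upper density at most $CT^{-1/5}$, by
Proposition~\ref{prop:mean}. So $\mathcal Z_\ell$ has density zero.

Choose integers $x_3<x_4<\cdots$ such that, for all $x\geq x_\ell$, the set
$\mathcal Z_3\cup\dots\cup\mathcal Z_\ell$ has at most $S(x)/\ell$ elements in
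$[1,x]$. Put $B(E):=\ell$ for $x_\ell\leq E<x_{\ell+1}$. Let $\cS'$ consist of the
$E\geq x_3$ which belong to the set given by (D) but not to
$\mathcal Z_3\cup\dots\cup\mathcal Z_{B(E)}$. This set has density one. Along $\cS'$,
the functions (\ref{eq:flat}) satisfy Hypothesis~\ref{hyp} with $g=1$ and
$\gamma=2/5$, since $6/5\leq2\ell/5$ for $\ell\geq3$. Theorem~\ref{th:main} gives the
result, on $\T^2$ and on each of its Borel subsets of positive measure.
\end{proof}

\end{document}
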